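\documentclass{scrartcl}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\title{A Short Proof of Hypergraph Saturation Irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmthree}{Theorem \ref{thm:three}}
\newtheorem*{thmmod}{Theorem \ref{thm:modulus}}

\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\family}{\mathcal{F}}
\newcommand{\sat}{\operatorname{sat}(\mathcal{F},n)}
\newcommand{\gap}{\sat =
  \begin{cases}
    O(n) & \text{if } k \mid n,\\
    \Omega\left(n^{r-1}\right) & \text{if } k \nmid n.
  \end{cases}}

\begin{document}
\maketitle

\begin{abstract}
For a family $\family$ of $r$-graphs, $\sat$ denotes the least size of a
maximal $\family$-free $r$-graph on $n$ vertices. Behague found a finite
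family and an integer $k$ for which $\sat$ is $O(n)$ on the multiples of $k$
and $\Omega(n^{r-1})$ elsewhere. We give a short proof of her theorem, in
which the whole lower bound comes from one count at a single vertex. The same
idea shows that three forbidden graphs suffice, and that any $k\ge2$ can be
prescribed.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ consists of a set $V(G)$ of vertices and a set of
$r$-subsets of $V(G)$, called edges. We write $|G|$ and $e(G)$ for the numbers
of vertices and edges, and $K_s^{(r)}$ for the complete $r$-graph on $s$
vertices. The \emph{degree} of a vertex is the number of edges containing it.
We call $G$ \emph{connected} if, whenever $V(G)$ is split into two non-empty
parts, some edge meets both.

Given a family $\family$ of $r$-graphs, $G$ is \emph{$\family$-free} if none of
its subgraphs is isomorphic to a member of $\family$. It is
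\emph{$\family$-saturated} if it is $\family$-free and ceases to be so when any
new edge is added. The saturation number is
\[
\sat=\min\{e(G): G \text{ is $\family$-saturated},\ |G|=n\}.
\]

For $r=2$ this function is $O(n)$, by a theorem of K\'aszonyi and Tuza
\cite{KT86}, and Tuza \cite{Tuz88} conjectured that $\sat/n$ has a limit when
$\family$ has a single member. Pikhurko \cite{Pik04} showed that the limit can
fail to exist for a family of four graphs, and Chakraborti and Loh \cite{CL20}
lowered this number to three. Calbet and Freschi \cite{CF26} give many further
examples.

For general $r$, Pikhurko \cite{Pik99} proved that $\sat=O(n^{r-1})$ for every
finite family. His question of whether $\sat/n^{r-1}$ can fail to converge
\cite[Problem 7]{Pik04} was answered by Behague \cite{Beh18} in the following
strong form.

\begin{thmmain}[Behague]
Let $r\ge2$. There are a finite family $\family$ of $r$-graphs and a positive
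integer $k$ with
\[ \gap \]
Moreover, $\sat/n^l$ fails to converge for every $l\in\{1,\dots,r-1\}$.
\end{thmmain}

Section \ref{sec:main} contains a short, self-contained proof. The example is
Behague's, which in turn follows Pikhurko's idea of using disjoint cliques,
although we describe the family by one condition instead of a list. Also hers
is the observation that a new edge at a vertex lying in no clique must complete
a clique.

The simplification is in the lower bound. The proof in \cite{Beh18}, the only
earlier one we know, divides the vertices into the set $A$ of those in cliques
and the set $B$ of the rest. It determines the graph induced on $A$, proves one
estimate for $(r-1)$-sets in $A$ and another for $(r-1)$-sets in $B$, and then
distinguishes cases according to which part is larger. We need none of these
steps. We take \emph{one} vertex lying in no clique, and assign a different
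edge to each $(r-1)$-set of the other vertices, wherever that set lies. This
gives the bound $\binom{n-1}{r-1}$, which for $k=r+1$ is within $1$ of the
truth. For $r=2$ our count is the familiar one from clique saturation, in which
each non-neighbour of a vertex has $k-2$ neighbours in common with it. It also
yields the non-convergence in that case, where the two orders of magnitude
coincide.

The remaining sections are not needed for Theorem \ref{thm:main}. They apply
the one-vertex argument to the two variations considered in \cite{Beh18}. The
first of these is a family of four $r$-graphs with the weaker bound
$O(n^{r-2})$ in place of $O(n)$. Behague asked whether a small family can keep
the full gap, and in Section \ref{sec:three} we show that it can.

\begin{thmthree}
Let $r\ge3$ and $k=4r-3$. There is a family $\family$ of three $r$-graphs with
\[ \gap \]
\end{thmthree}

Her second variation separates even $n$ from odd $n$. It is the case $k=2$ of
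the next result, which we prove in Section \ref{sec:modulus}.

\begin{thmmod}
For any $r\ge2$ and $k\ge2$ there is a finite family $\family$ of $r$-graphs
with
\[ \gap \]
\end{thmmod}

Section \ref{sec:problems} lists some questions that remain.

\section{A Short Proof of the Main Theorem}
\label{sec:main}

\begin{theorem}[Behague]\label{thm:main}
Let $r\ge2$. There are a finite family $\family$ of $r$-graphs and a positive
integer $k$ with
\[ \gap \]
Moreover, $\sat/n^l$ fails to converge for every $l\in\{1,\dots,r-1\}$.
\end{theorem}

\begin{proof}
Fix $k>r$, and call a copy of $K_k^{(r)}$ a \emph{clique}. Let $\family$ be the
finite family of all connected $r$-graphs $F$ with $k<|F|\le rk$ in which every
vertex lies in a clique.

If $k\mid n$, take $n/k$ disjoint cliques. This graph is $\family$-free, as its
components have only $k$ vertices, and any new edge joins between $2$ and $r$
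of the cliques into a member of $\family$. Hence $\sat\le\frac nk\binom kr$.

Now let $k\nmid n$, and let $G$ be $\family$-saturated with $n$ vertices. The
cliques of $G$ are pairwise disjoint, since two that met would form a member of
$\family$. So some vertex lies in no clique, and the following claim gives
$e(G)\ge\binom{n-1}{r-1}$, as required.

\begin{claim}\label{claim:count}
If a vertex $x$ of degree $d$ lies in no clique of $G$, then
\[ e(G)\ge d+(k-r)\left(\binom{n-1}{r-1}-d\right). \]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:count}]
Call an $(r-1)$-set $X\subseteq V(G)\setminus\{x\}$ \emph{missing} if
$X\cup\{x\}$ is not an edge. There are $\binom{n-1}{r-1}-d$ missing sets. If
$X$ is one of them, then adding $X\cup\{x\}$ creates a member of $\family$
containing $x$, and hence a clique $Q$ containing $x$. As $x$ was in no clique
before, $Q$ uses the new edge.

For each of the $k-r$ vertices $y$ of $Q$ outside $X\cup\{x\}$, the set
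$X\cup\{y\}$ is an edge of $G$ avoiding $x$. Its only missing subset is $X$,
because all edges of $Q$ other than $X\cup\{x\}$ belong to $G$. So each missing
set gives $k-r$ edges avoiding $x$, and no edge arises twice.
\end{proof}

For $r\ge3$ the non-convergence is immediate from the two bounds. For $r=2$
choose $k=4$, so that $\sat\le 3n/2$ when $4\mid n$. When $4\nmid n$, the claim
reads $e(G)\ge 2(n-1)-d$. If some vertex has degree at most $2$, it lies in no
clique, and so $e(G)\ge2n-4$. Otherwise, summing degrees gives
$2e(G)\ge3(n-1)+d$, and adding the two inequalities gives $e(G)\ge 5(n-1)/3$.
As $5/3>3/2$, the ratio $\sat/n$ has no limit.
\end{proof}

The family in \cite{Beh18} consists of the unions of two overlapping cliques
and the graphs formed by disjoint cliques and one edge joining them. Each of
these belongs to our $\family$, and each member of $\family$ contains one of
them. The two families therefore have the same saturated graphs, and the proof
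above applies to Behague's original example.

To see how close the lower bound is for $k=r+1$, take all $r$-sets through a
vertex $x$ and one further edge. This graph has just one clique, and any new
edge creates a second clique through $x$. It is therefore $\family$-saturated,
and it has $\binom{n-1}{r-1}+1$ edges.

\section{A Forbidden Family of Three Graphs}
\label{sec:three}

Fix $r\ge3$, put $t=3r$ and $k=t+r-3$, and abbreviate $K_s^{(r)}$ to $K_s$. A
\emph{book} consists of an $r$-set $S$, its \emph{spine}, and $t-r$ further
vertices, each forming a $K_{r+1}$ with $S$. We forbid the following graphs.
\begin{itemize}
\item[$H$:] $r$ disjoint copies of $K_k$, with an extra edge having one vertex
in each.
\item[$I$:] A $K_t$, with an extra edge having exactly two vertices in it.
\item[$J$:] Two books with exactly one common vertex, which lies in both
spines.
\end{itemize}
The graph $H$ is taken from \cite{Beh18}, and $I$ is the graph $I_2$ of that
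paper with a smaller clique. Shrinking the clique lets $I$ deal with all
intersection sizes from $2$ to $r-1$ at once.

\begin{theorem}\label{thm:three}
Let $r\ge3$ and $k=4r-3$. There is a family $\family$ of three $r$-graphs with
\[ \gap \]
\end{theorem}

\begin{proof}
Let $\family=\{H,I,J\}$. We use three observations.
\begin{enumerate}[(a)]
\item A $K_k$ together with an edge meeting it in $j$ vertices, where
$2\le j\le r-1$, contains $I$. Indeed, deleting $j-2$ of the common vertices
from the $K_k$ leaves at least $t$ vertices.
\item Two copies of $K_t$ with exactly one common vertex contain $J$.
\item If each of $2(t-r)$ vertices forms a $K_{2r}$ with the same $(2r-1)$-set
$C$, then there is a copy of $J$, with both spines in $C$.
\end{enumerate}

If $k\mid n$, take $n/k$ disjoint copies of $K_k$. This graph is
$\family$-free, because $H$, $I$ and $J$ are connected and have more than $k$
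vertices. A new edge either meets $r$ of the copies and creates $H$, or creates
$I$ by (a). So $\sat=O(n)$.

Now let $k\nmid n$, and let $G$ be $\family$-saturated with $n$ vertices. Two
copies of $K_k$ in $G$ cannot share exactly one vertex, by (b). If two distinct
copies shared more, an edge of one would meet the other in between $2$ and
$r-1$ vertices, contrary to (a). So the copies are disjoint, and some vertex
$x$ lies in none of them. Call two vertices \emph{close} if some $K_t$ in $G$
contains both.

\begin{claim}\label{claim:close}
Each vertex is close to $O(1)$ others.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:close}]
Let $v$ be a vertex of a copy $Q$ of $K_t$. Any other copy $Q'$ through $v$
shares at least two vertices with $Q$, by (b). It then has at most $r-3$
vertices outside $Q$, as otherwise one of its edges would form $I$ with $Q$.
So $Q'$ shares at least $t-r+3\ge 2r-1$ vertices with $Q$. Thus every vertex
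outside $Q$ that is close to $v$ forms a $K_{2r}$ with some $(2r-1)$-subset of
$V(Q)$. By (c), there are fewer than $2t\binom{t}{2r-1}$ such vertices.
\end{proof}

By the claim, for all but $O(n^{r-2})$ of the $(r-1)$-sets
$X\subseteq V(G)\setminus\{x\}$, the set $X\cup\{x\}$ contains no close pair.
We show that each such $X$ lies in an edge of $G$. If $X\cup\{x\}$ is not an
edge, adding it creates a member of $\family$. The new edge is not the extra
edge of $H$, since $x$ lies in no $K_k$ of $G$. It is not the extra edge of
$I$, since it contains no close pair. Every other edge of $H$, $I$ or $J$ lies
in a $K_{r+1}$, and this $K_{r+1}$ has a second edge containing $X$. Since an
edge has $r$ subsets of size $r-1$, we obtain
$r\,e(G)\ge\binom{n-1}{r-1}-O(n^{r-2})$.
\end{proof}

\section{Obtaining an Arbitrary Modulus}
\label{sec:modulus}

As in \cite{Beh18}, we replace the clique by two graphs of different orders. We
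choose them to be triangulated spheres, so that neither can contain the other.

\begin{theorem}\label{thm:modulus}
For any $r\ge2$ and $k\ge2$ there is a finite family $\family$ of $r$-graphs
with
\[ \gap \]
\end{theorem}

\begin{proof}
For $r=2$ it is enough to forbid a triangle, which gives $\sat=n-1$. So let
$r\ge3$. Take a cycle of length $m\ge3$ and a disjoint $(r-1)$-set $U$. Let
$S_m$ be the $r$-graph on these $m+r-1$ vertices whose edges are the sets
$(U\setminus\{u\})\cup\{a,b\}$, where $u\in U$ and $ab$ is an edge of the
cycle.

Every $(r-1)$-subset of an edge of $S_m$ lies in exactly one other edge. Also,
any two edges are linked by a sequence of edges in which consecutive terms
share $r-1$ vertices. A copy of $S_{m'}$ inside $S_m$ that contains one term of
such a sequence must contain the next, so it is the whole of $S_m$.

Call a copy of $S_m$ a \emph{block} if it has $rk$ or $(r+1)k$ vertices. We
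have just seen that no block properly contains another. Let $\family$ consist
of the connected $r$-graphs on at most $r(r+1)k$ vertices that have every
vertex in a block but are not themselves blocks.

If $n$ is a large multiple of $k$, there is a disjoint union of blocks on $n$
vertices. It has $O(n)$ edges, and it is $\family$-free because every member of
$\family$ is connected and properly contains a block. When an edge is added,
the component containing that edge belongs to $\family$. So $\sat=O(n)$.

If $k\nmid n$ and $G$ is $\family$-saturated with $n$ vertices, then distinct
blocks of $G$ are vertex-disjoint, as otherwise their union would be in
$\family$. So some vertex $x$ lies in no block. For each $(r-1)$-set $X$
avoiding $x$, either $X\cup\{x\}$ is an edge, or adding it creates a block that
uses it, and this block has a second edge containing $X$. In both cases $X$
lies in an edge of $G$, whence $r\,e(G)\ge\binom{n-1}{r-1}$.
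\end{proof}

\section{Remaining Open Problems}
\label{sec:problems}

Our arguments do not settle Tuza's conjecture, or Pikhurko's version of it for
a single $r$-graph. Behague \cite{Beh18} also asked whether one $r$-graph can
have saturation number $O(n)$ along one infinite sequence and $\Omega(n^{r-1})$
along another. Theorem \ref{thm:three} suggests an intermediate step.

\begin{question}
For every $r\ge3$, is there a family of two $r$-graphs whose saturation number
is $O(n)$ along one infinite sequence and $\Omega(n^{r-1})$ along another?
\end{question}

The family in Theorem \ref{thm:three} is small but its modulus grows with $r$,
while Theorem \ref{thm:modulus} allows any modulus at the price of a large
family.

\begin{question}
Does Theorem \ref{thm:modulus} hold for $k=2$ with a family whose size is
bounded independently of $r$?
\end{question}

\end{document}
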